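\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\af}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\tr}{\rightsquigarrow}

\title{AF embeddings and similarity for $L^p$~operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p \in (1, \infty) \setminus \{2\}$.
We prove $L^p$ versions of the AF embedding theorems of
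Pimsner--Voiculescu, Pimsner, and Brown.
In particular, for a homeomorphism $h$ of a compact metric space~$X$,
the following are equivalent:
\begin{itemize}
\item
$F^p (\Z, X, h)$ is isomorphic, as a Banach algebra,
to a closed subalgebra of a spatial $L^p$~AF algebra.
\item
$F^p (\Z, X, h)$ is stably finite.
\item
Every point of $X$ is chain recurrent.
\item
$C^* (\Z, X, h)$ embeds in an AF C*-algebra.
\end{itemize}
Thus the $L^p$ irrational rotation algebras are AF embeddable,
although they are known to have no contractive unital homomorphisms
to spatial $L^p$~AF algebras.
We also solve the analog of Kadison's similarity problem
for the $L^p$~operator algebras of amenable \'etale groupoids
with compact unit space.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec_Intro}

In 1980, Pimsner and Voiculescu~\cite{PiV}
embedded the irrational rotation C*-algebra in an AF algebra.
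Pimsner~\cite{Pi} then proved that the crossed product
by a homeomorphism of a compact metric space is AF embeddable
exactly when every point is chain recurrent.
Building on work of Voiculescu~\cite{Vo},
Brown~\cite{Br} found the criterion for an automorphism $\af$
of an AF algebra~$A$:
no nonzero positive element of $K_0 (A)$ has the form $\af_* (y) - y$.
See~\cite{Sc} for the later history of the AF embedding problem.

Phillips and Viola~\cite{PhV} introduced spatial $L^p$~AF algebras
and classified them by K-theory,
both isometrically and as Banach algebras.
The next question is which algebras they contain.
The answers so far are negative.
Contractive maps between $L^p$~operator algebras
are very rigid for $p \neq 2$ (see~\cite{CGT}),
and Gardella and Gundelach~\cite{GG} showed that
the $L^p$ irrational rotation algebra $A_{\theta}^p$
has no contractive unital homomorphism to a spatial $L^p$~AF algebra.

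We show that the obstruction lies entirely in the requirement of contractivity.
For $p \in (1, \infty) \setminus \{2\}$,
Brown's criterion (Theorem~\ref{T_Brown})
and Pimsner's criterion (Theorem~\ref{T_Pimsner})
characterize the crossed products which are isomorphic
to closed subalgebras of spatial $L^p$~AF algebras.
Our embeddings distort all matrix norms by at most an absolute constant.
In particular, $A_{\theta}^p$ embeds in the spatial $L^p$~AF algebra
whose $K_0$-group is $\Z [\frac12] + \theta \Z [\frac12]$.

Our second result concerns bounded homomorphisms
out of these algebras.
Bunce~\cite{Bu} and Christensen~\cite{Ch} proved that
bounded representations of nuclear C*-algebras
are similar to *-representations.
Haagerup~\cite{Ha} showed that this conclusion
is equivalent to complete boundedness,
and a solution of Kadison's problem for all C*-algebras
has recently appeared in~\cite{OA}.
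For $p \neq 2$, the automatic matrix norm results of
\cite{PhV} and~\cite{GL} concern contractive or isometric maps.
Theorem~\ref{T_Sim} treats all bounded maps.
For an amenable \'etale groupoid $\G$ with compact unit space,
every bounded unital representation of $F^p_{\lambda} (\G)$
on an $L^p$~space is completely bounded
if and only if $\G$ has only finitely many orbits of each finite size.
Every such representation is then similar to a direct summand
of a completely contractive one.
This applies to all simple unital spatial $L^p$~AF algebras,
to the Cuntz algebras $\mathcal{O}_n^p$, and to $A_{\theta}^p$.

We do not prove an embedding theorem for $p = 1$,
or for acting groups other than~$\Z$.
We also leave the similarity problem open for nonamenable groupoids.

As in the C*~case, our embedding is a limit of finite models,
each made close to the previous one
by Berg's technique~\cite{Be} of exchanging orbits slowly.
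On a Hilbert space the exchanges are unitary.
On an $L^p$~space each one has norm greater than~$1$,
and the successive exchanges overlap.
The main problem is to keep their infinite product bounded.
(Unbounded products of similarities can change the isomorphism class
of an $L^p$~UHF algebra; see~\cite{Ph2}.)
We record the accumulated distortion at each point by a weight.
The new step is to swap a coordinate with the average of many others.
This lowers the weight of that coordinate,
and raises the other weights without passing a fixed bound.
We then arrange that all exchanges take place where the weight is low.

The paper is organized as follows.
Section~\ref{Sec_Pre} has the background on
spatial $L^p$~AF algebras and crossed products.
Section~\ref{Sec_Wt} introduces the weights,
and Section~\ref{Sec_Cyc} uses them to construct a sequence of permutations.
In Section~\ref{Sec_AppInn} we embed crossed products
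by approximately inner automorphisms.
The main embedding theorems are in Section~\ref{Sec_Emb}.
Section~\ref{Sec_Sim}, on the similarity problem,
can be read independently of Sections \ref{Sec_Wt}--\ref{Sec_Emb}.

\begin{ntn}\label{N_Basic}
Throughout, $p \in (1, \infty) \setminus \{2\}$,
and $p'$ is the conjugate exponent.
We write $L (E)$ for the bounded operators on~$E$,
and $M_n^p = L (l_n^p)$.
If $E$ is an $L^p$~space, $D \subset L (E)$ is a closed unital subalgebra,
and $Y$ is a finite set,
then $M_Y (D)$ is normed by its action on $l^p (Y, E)$.
Complete boundedness refers to these norms.
We identify $a \in D$ with the constant diagonal matrix in $M_Y (D)$,
and a permutation $t$ of $Y$ with the matrix given by
$(t \xi) (t y) = \xi (y)$.
\end{ntn}

\section{Spatial $L^p$~AF algebras and crossed products}\label{Sec_Pre}

This section collects the facts we need from~\cite{PhV},
and computes crossed product norms from finite models.

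A \emph{spatial semisimple finite dimensional algebra}
is a finite direct sum of algebras $M_n^p$, with the maximum norm.
An element is \emph{monomial} if each of its components is
a permutation matrix times a diagonal unitary.
A homomorphism between such algebras is \emph{spatial}
if it is conjugate by a monomial to a block diagonal homomorphism
(Lemma~8.20 of~\cite{PhV}).
A \emph{spatial $L^p$~AF algebra} is the direct limit
of a sequence of such algebras and homomorphisms.

\begin{prp}[\cite{PhV}]\label{P_PhV}
The following hold.
\begin{enumerate}
\item\label{PhV_Inj}
A spatial $L^p$~AF algebra $A$ is the closure of an increasing union
of spatial semisimple finite dimensional algebras $A_k$,
with spatial inclusions (Proposition~9.11).
\item\label{PhV_Mat}
The matrix norms on $A$ are the same in all isometric representations
on separable $L^p$~spaces (Corollary~9.12).
The same is true for $C (X)$, with $X$ compact metrizable,
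where they are given by $\| a \| = \sup_x \| a (x) \|$ (Proposition~4.6).
\item\label{PhV_FD}
Every homomorphism between the scaled ordered $K_0$-groups of
spatial semisimple finite dimensional algebras
is induced by a spatial homomorphism,
which is unique up to conjugation by a monomial (Lemma~10.12).
\item\label{PhV_Range}
The scaled ordered $K_0$-group commutes with direct limits (Theorem~10.7).
Every countable scaled Riesz group is the invariant of
a spatial $L^p$~AF algebra (Theorem~10.17).
\end{enumerate}
\end{prp}

We always write $A_k$ and $D_k$ for such subalgebras of $A$ and~$D$.
In the unital case we take them to contain~$1$.

A ring is \emph{stably finite} if $e \oplus q \sim q$ implies $e = 0$
for idempotent matrices $e$ and~$q$ over it,
where $\sim$ is Murray--von Neumann equivalence.
This property passes to subrings.
An idempotent matrix over a spatial $L^p$~AF algebra $A$
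is equivalent to one over some~$A_k$.
Comparing ranks, we see that $A$ is stably finite,
and that idempotents with the same class in $K_0 (A)$ are equivalent.

\begin{lem}\label{L_Incl}
Let $A$ and $D$ be unital spatial $L^p$~AF algebras.
Let $f \colon K_0 (A) \to K_0 (D)$ be a positive homomorphism
with $f ([1]) = [1]$ which kills no nonzero positive element.
After passing to a subsequence of $(D_k)$,
there is a unital completely isometric homomorphism $A \to D$
which induces $f$ and restricts to spatial homomorphisms $A_k \to D_k$.
\end{lem}

\begin{proof}
The group $K_0 (A_k)$ is freely generated by finitely many positive elements.
So, after passing to a subsequence, $f$ lifts to compatible positive maps
$K_0 (A_k) \to K_0 (D_k)$ preserving the class of~$1$.
Use Proposition \ref{P_PhV}(\ref{PhV_FD}) to realize them by
spatial homomorphisms, and to make these compatible by successive conjugations.
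They are unital by a rank count, and injective by the hypothesis on~$f$.
An injective block diagonal homomorphism is completely isometric.
\end{proof}

\begin{dfn}\label{D_CP}
Let $A \subset L (E)$ be a closed unital subalgebra,
with $E$ an $L^p$~space,
and let $\af$ be a completely isometric automorphism of~$A$.
The algebraic crossed product consists of the finite sums
$x = \sum_j a_j u^j$, with $u a u^{-1} = \af (a)$.
Let $x$ act on $l^p (\Z, E)$ by the matrix with $(i, k)$ entry
$\af^{-i} (a_{i - k})$.
The closure of the algebraic crossed product in this representation
is $F^p (\Z, A, \af)$.
If $A = C (X)$ and $\af (f) = f \circ h^{-1}$, we write $F^p (\Z, X, h)$.
\end{dfn}

For the algebras we consider,
this is the reduced crossed product of~\cite{Ph1}.
Isometric automorphisms of these algebras are completely isometric
by Proposition \ref{P_PhV}(\ref{PhV_Mat}).
Let $[x]_m \in M_m (A)$ be the compression of $x$ to $\{1, \ldots, m\}$.
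Then $\| x \| = \lim_m \| [x]_m \|$.
Hence an equivariant completely isometric inclusion of algebras
induces a completely isometric inclusion of crossed products.

\begin{lem}\label{L_Norm}
In Definition~\ref{D_CP}, suppose that $A \subset D \subset L (E)$,
and that $v_n \in D$ are invertible isometries with
$v_n a v_n^{-1} \to \af (a)$ for all $a \in A$.
Let $t_n$ be permutations of finite sets
whose shortest cycle lengths tend to infinity.
Then, for every finite sum $x = \sum_j a_j u^j$,
\[
\lim_{n \to \infty} \Big\| \sum_j a_j v_n^j t_n^j \Big\| = \| x \|.
\]
The same holds for matrices over the algebraic crossed product.
\end{lem}

\begin{proof}
Suppose $a_j = 0$ for $|j| > J$, and fix $m > 2 J$.
Let $T$ be the restriction of $\sum_j a_j v_n^j t_n^j$
to one cycle, of length greater than $m + J$.
The compressions of $T$ to the arcs of $m$ consecutive points
all have the same norm~$\nu_n$.
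Conjugation by $\operatorname{diag} (v_n^i)$ shows that $\nu_n$
is the norm of $(v_n^{-i} a_{i - k} v_n^i)_{1 \leq i, k \leq m}$.
Thus $\nu_n \to \| [x]_m \|$.

Each point lies in $m$ arcs,
and its $J$-neighborhood lies in $m - 2 J$ arcs.
Summing over the arcs gives
$(m - 2 J) \| T \xi \|^p \leq m \nu_n^p \| \xi \|^p$.
So
\[
\nu_n \leq \| T \| \leq \big( m / (m - 2 J) \big)^{1/p} \nu_n.
\]
Let $n \to \infty$ and then $m \to \infty$.
For matrices, replace $A$ and $D$ by $M_k (A)$ and $M_k (D)$.
\end{proof}

\section{Weights}\label{Sec_Wt}

In this section we set up the estimates which control
long products of invertible operators.
Fix a closed unital subalgebra $D \subset L (E)$, with $E$ an $L^p$~space.

\begin{ntn}\label{N_b}
Set $b_j = 6^j$ for $0 \leq j \leq 8$,
and $b_j = (2 - 2^{8 - j}) 6^8$ for $j > 8$.
This sequence is strictly increasing and bounded by $K = 2 \cdot 6^8$.
\end{ntn}

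\begin{dfn}\label{D_Depth}
A \emph{depth function} on a finite set $Y$
is a function $d \colon Y \to \Z_{\geq 0}$.
For $\xi \in l^p (Y, E)$ and $\eta \in l^{p'} (Y, E^*)$, set
\[
\| \xi \|_d^p = \sum_{y \in Y} b_{d (y)}^p \| \xi (y) \|^p
\qquad \text{and} \qquad
\| \eta \|_d^{p'} = \sum_{y \in Y} b_{d (y)}^{p'} \| \eta (y) \|^{p'}.
\]
For invertible $\gm \in M_Y (D)$, write $\gm \colon d \tr d'$ if
\[
\| \gm \xi \|_d \leq \| \xi \|_{d'}
\qquad \text{and} \qquad
\| (\gm^{-1})^* \eta \|_d \leq \| \eta \|_{d'}
\]
for all $\xi$ and~$\eta$.
\end{dfn}

This relation can be checked one block at a time when $\gm$ is block diagonal.
In particular, it is preserved on passing to $\gm \otimes 1$
on $Y \times \{1, \ldots, m\}$,
with the depth functions pulled back from~$Y$.

\begin{lem}\label{L_Basic}
The following hold.
\begin{enumerate}
\item\label{B_Comp}
If $\gm \colon d \tr d'$ and $\gm' \colon d' \tr d''$,
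then $\gm \gm' \colon d \tr d''$.
\item\label{B_Bd}
If $\gm \colon 0 \tr d$, then $\| \gm^{\pm 1} \| \leq K$.
\item\label{B_Iso}
If $\gm$ is diagonal and its entries are invertible isometries,
then $\gm \colon d \tr d$.
\item\label{B_Two}
If $\| \gm^{\pm 1} \| \leq 2$ and $d \leq j \leq 7$ on~$Y$,
then $\gm \colon d \tr j + 1$.
\end{enumerate}
\end{lem}

\begin{proof}
These follow from the definition and from
$b_0 = 1$, $b_j \leq K$, and $2 b_j \leq b_{j + 1}$ for $j \leq 7$.
\end{proof}

Part~(\ref{B_Two}) can only be used a bounded number of times at one point.
The next lemma lets us lower the depth again.
It needs a set of points on which high depth is rare,
as measured by the following function.

\begin{dfn}\label{D_Cost}
For $q \in \{ p, p' \}$, with conjugate exponent~$q'$,
define positive numbers $r_j = r_j (q)$ and $s_j = s_j (q)$ by
\[
r_j^{-q'} = b_j^{-q'} - b_{j + 1}^{-q'}
\qquad \text{and} \qquad
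s_j^q = b_{j + 4}^q - b_{j + 1}^q.
\]
The \emph{cost} of the depth $j$ is given by $c (0) = 0$ and
\[
c (j) = \sum_{q \in \{p, p'\}} \big( r_j^q + (s_0 / s_j)^{q'} \big)
\qquad \text{for $j \geq 1$.}
\]
\end{dfn}

\begin{lem}\label{L_Avg}
Let $Y = \{ y_0 \} \sqcup Q$ with $Q \neq \varnothing$,
and let $\E$ denote the average over~$Q$.
Identify $\xi \in l^p (Y, E)$ with the pair $(x, z)$,
where $x = \xi (y_0)$ and $z = |Q|^{1/p} \xi |_Q$.
Define a scalar matrix $\beta$ by
\[
\beta (x, z) = (\E z, \, z + x - \E z).
\]
Then $\beta^2 = 1$ and $\| \beta \| \leq 4$.
Suppose that $d (y_0) \leq 3$ and $\E \, c (d) \leq 1$.
Then $\beta \colon d \tr d'$,
where $d' (y_0) = 1$ and $d' = d + 4$ on~$Q$.
\end{lem}

\begin{proof}
We have $\| \xi \|^p = \| x \|^p + \E \| z \|^p$,
and the first two assertions follow directly.
Make the corresponding identification of $l^{p'} (Y, E^*)$,
using $|Q|^{1/p'}$.
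The pairing is then $\langle x, x' \rangle + \E \langle z, z' \rangle$,
and $(\beta^{-1})^* = \beta^*$ is given by the same formula as~$\beta$.
So it is enough to prove, for $q \in \{p, p'\}$, that
\begin{equation}\label{Eq_Goal}
b_3^q \| \E z \|^q + \E \big( b_d^q \| z + x - \E z \|^q \big)
 \leq b_1^q \| x \|^q + \E \big( b_{d + 4}^q \| z \|^q \big).
\end{equation}

Since $r_0 \leq 2$, the hypothesis on the cost gives
\begin{equation}\label{Eq_Mom}
\E \, r_d^q \leq 2^q + 1 \leq 3^q
\qquad \text{and} \qquad
\E \, s_d^{-q'} \leq 2 s_0^{-q'}.
\end{equation}
By H\"older's inequality and the definition of~$r_j$,
any two vectors $\zeta, \zeta'$ satisfy
\[
b_j^q \| \zeta + \zeta' \|^q
 \leq b_{j + 1}^q \| \zeta \|^q + r_j^q \| \zeta' \|^q.
\]
Apply this at each point of~$Q$, with $\zeta = z$ and $\zeta' = x - \E z$.
The left side of~(\ref{Eq_Goal}) is at most
\begin{align*}
& b_3^q \| \E z \|^q + \E \big( b_{d + 1}^q \| z \|^q \big)
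   + 3^q 2^{q - 1} \big( \| x \|^q + \| \E z \|^q \big)
\\
& \qquad \leq b_1^q \| x \|^q + \E \big( b_{d + 1}^q \| z \|^q \big)
   + 2 b_3^q \| \E z \|^q.
\end{align*}
Now use H\"older's inequality, (\ref{Eq_Mom}),
and $(2 b_3)^q \leq b_4^q - b_1^q = s_0^q$, to get
\[
2 b_3^q \| \E z \|^q
 \leq 2 b_3^q \big( \E \, s_d^{-q'} \big)^{q - 1}
      \, \E \big( s_d^q \| z \|^q \big)
 \leq \E \big( s_d^q \| z \|^q \big).
\]
Since $b_{j + 1}^q + s_j^q = b_{j + 4}^q$, this proves~(\ref{Eq_Goal}).
\end{proof}

\section{Exchanging cycles}\label{Sec_Cyc}

We now construct permutations with longer and longer cycles,
each approximately conjugate to a multiple of the previous one.
The construction uses only scalar matrices, and does not depend on~$D$.

\begin{lem}\label{L_Path}
Let $w$ be a monomial in a spatial semisimple finite dimensional algebra.
There is a path $(z (\theta))_{\theta \in [0, 1]}$ of invertible elements
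from $1$ to~$w$, with Lipschitz constant at most~$16$,
such that $\| z (\theta)^{\pm 1} \| \leq 2$ for all~$\theta$.
\end{lem}

\begin{proof}
Every permutation is a product of two permutations of order at most two.
So $w = e^{i \psi} \sigma_1 \sigma_2$,
with $\psi$ real diagonal, $\| \psi \| \leq \pi$,
and $\sigma_1, \sigma_2$ permutation matrices of square~$1$.
Set
\[
\rho_k (\theta)
 = \tfrac12 (1 + \sigma_k) + \tfrac12 e^{i \pi \theta} (1 - \sigma_k)
 = e^{i \pi \theta / 2}
   \big( \cos \tfrac{\pi \theta}{2} - i \sigma_k \sin \tfrac{\pi \theta}{2} \big).
\]
Then $\rho_k$ is a one parameter group,
$\| \rho_k (\theta) \| \leq \sqrt{2}$,
and $\| \rho_k' (\theta) \| \leq \pi$.
Take $z (\theta) = e^{i \theta \psi} \rho_1 (\theta) \rho_2 (\theta)$.
Its derivative has norm at most $2 \pi + 2 \sqrt{2} \pi < 16$.
\end{proof}

An \emph{$l$-segment} for a permutation $t$
is a sequence $y, t y, \ldots, t^l y$ of distinct points.
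The following is Berg's technique, with the depths recorded.

\begin{lem}\label{L_Switch}
Let $t$ be a permutation of~$Y$.
Let $I_1, \ldots, I_r$ be disjoint $l$-segments,
on which $d \leq j \leq 7$.
Let $\sigma$ be a permutation of $Y$ which moves only
the last points of these segments, and set $t' = t \sigma$.
Let $d' = j + 1$ on the segments, and $d' = d$ elsewhere.
Then there is a scalar matrix $\gm$ such that
\[
\gm \colon d \tr d',
\qquad
\| \gm^{\pm 1} \| \leq 2,
\qquad \text{and} \qquad
\| \gm t' - t \gm \| \leq 16 / l.
\]
\end{lem}

\begin{proof}
Let $y_i$ be the first point of~$I_i$.
Regard $\sigma$ as an element of $M_r^p$,
and let $z$ be the path from $1$ to $\sigma$ of Lemma~\ref{L_Path}.
Let $\gm$ act by $z (k / l)$ on the slice $\{ t^k y_1, \ldots, t^k y_r \}$
for $0 \leq k \leq l$, and as the identity elsewhere.
The first two assertions follow from Lemma~\ref{L_Basic}.
For $k < l$, the operator $\gm t' - t \gm$ maps slice $k$ to slice $k + 1$
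by $z ((k + 1) / l) - z (k / l)$.
It vanishes on the last slice and off the segments,
because $z (1) = \sigma$ and $z (0) = 1$.
\end{proof}

\begin{prp}\label{P_Models}
There exist finite sets $Y_n$, for $n \geq 1$,
whose cardinalities are powers of~$2$,
with $Y_{n + 1} = Y_n \times \{1, \ldots, m_n\}$,
together with permutations $t_n$ of $Y_n$,
depth functions $d_n$ on $Y_n$ with $d_1 = 0$,
and scalar matrices $\gm_n$ indexed by $Y_{n + 1}$, such that:
\begin{enumerate}
\item\label{M_Seg}
$t_n$ has exactly two cycles.
Each has a distinguished $2^n$-segment on which $d_n \leq 1$.
\item\label{M_Wt}
$\gm_n \colon d_n^+ \tr d_{n + 1}$,
where $d_n^+ = 2$ on the distinguished segments
and $d_n^+ = d_n$ elsewhere.
\item\label{M_Err}
$\| \gm_n \| \leq 16$ and
$\| \gm_n t_{n + 1} - (t_n \otimes 1) \gm_n \| \leq 256 \cdot 2^{-n}$.
\end{enumerate}
\end{prp}

\begin{proof}
Set $c_* = \max (c (1), c (2), c (3))$.
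We call the two cycles $P_n$ and $R_n$,
and we also require in the induction that
\begin{equation}\label{Eq_Ind}
d_n \leq 1 \text{ on } P_n,
\qquad
c_* \frac{|P_n|}{|R_n|} \leq 2^{-n - 2},
\qquad
\frac{1}{|R_n|} \sum_{y \in R_n} c (d_n (y)) \leq 1 - 2^{1 - n}.
\end{equation}
For $n = 1$, take $|P_1| = 3$, take $R_1$ large, and take $d_1 = 0$.

Suppose that stage $n$ is given.
Drop the subscript~$n$, set $l = 2^n$,
and let $I \subset P$ and $J \subset R$ be the distinguished segments.
Fix a common multiple $L \geq 3 l + 2$ of $|P|$ and~$|R|$.
Let $m$ be a large power of~$2$, to be chosen at the end.
We work on $Y \times \{1, \ldots, m\}$,
starting with $t \otimes 1$ and the depth function~$d^+$.

\emph{Step 1: Form long cycles.}
Apply Lemma~\ref{L_Switch} to the $2 m$ copies of $I$ and~$J$,
with a permutation $\sigma$ which permutes the copies of $I$ among themselves
and the copies of $J$ among themselves.
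The resulting permutation $\tau$ covers~$t$.
A $k$-cycle of $\sigma$ on the copies of $I$
gives a $\tau$-cycle of length $k |P|$ over~$P$, and similarly for~$J$.
For large $m$ we can therefore choose $\sigma$ so that $\tau$ has exactly
the following cycles:
\begin{itemize}
\item
over~$P$, two cycles $P'$ and $P''$ of length~$L$, and one more cycle;
\item
over~$R$, $2 L$ cycles of length~$L$, and one more cycle.
\end{itemize}
We get $\gm' \colon d^+ \tr d'$,
where $d'$ is the pullback of the function on $Y$ which is $3$ on $I \cup J$
and $d$ elsewhere.
We also write $d'$ for this function on~$Y$.
Since $|J| \leq |P|$, it follows from~(\ref{Eq_Ind}) that
\begin{equation}\label{Eq_CostP}
\frac{1}{|R|} \sum_{y \in R} c (d' (y))
 \leq \frac{1}{|R|} \sum_{y \in Y} c (d' (y))
 \leq 1 - 2^{1 - n} + 2^{-n - 1}.
\end{equation}

\emph{Step 2: Lower the depth on $P'$ and $P''$.}
Assign $L$ of the cycles of length $L$ over $R$ to~$P'$.
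Fix $y_* \in R$ and $y_0 \in P'$.
In the $i$-th assigned cycle choose a point lying over $t^i y_*$,
and let $Q$ be the set of these $L$ points.
The sets $\{ \tau^k y_0 \} \sqcup \tau^k Q$, for $k \in \Z / L \Z$,
are disjoint and are permuted cyclically by~$\tau$.
Each $\tau^k Q$ covers every point of $R$ exactly $L / |R|$ times.
So the average of $c (d')$ on $\tau^k Q$ is at most~$1$,
by~(\ref{Eq_CostP}).
Also $d' \leq 3$ on~$P'$.
Apply Lemma~\ref{L_Avg} on each of these sets.
Do the same for $P''$, using the other $L$ cycles.

Let $\beta$ be the direct sum of the resulting matrices
and the identity on the remaining points.
Then $\beta$ commutes with $\tau$, $\| \beta \| \leq 4$,
and $\beta \colon d' \tr d''$.
Here $d'' = 1$ on $P' \cup P''$,
$d'' = d' + 4$ on the $2 L$ assigned cycles,
and $d'' = d'$ elsewhere.

\emph{Step 3: Join all cycles except $P'$.}
In each $\tau$-cycle other than~$P'$, choose one copy of $I$ or~$J$.
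These are $l$-segments for~$\tau$, and $d'' \leq 7$ on them.
Apply Lemma~\ref{L_Switch} with $j = 7$
and a cyclic permutation of their last points.
We get a permutation $t_{n + 1}$ and a matrix
$\gm'' \colon d'' \tr d_{n + 1}$.
The cycles of $t_{n + 1}$ are $P_{n + 1} = P'$
and its complement $R_{n + 1}$.

Since $L \geq 3 l + 2$, the cycle $P''$ contains a $2 l$-segment
disjoint from the segment just used.
It is still a segment for $t_{n + 1}$, and has depth~$1$.
The depth is also $1$ on all of~$P'$.
This gives~(\ref{M_Seg}) at stage $n + 1$.
Set $\gm_n = \gm' \beta \gm''$.
Then (\ref{M_Wt}) follows from Lemma \ref{L_Basic}(\ref{B_Comp}),
and (\ref{M_Err}) follows from
\[
\gm_n t_{n + 1} - (t \otimes 1) \gm_n
 = \gm' \beta (\gm'' t_{n + 1} - \tau \gm'')
   + \big( \gm' \tau - (t \otimes 1) \gm' \big) \beta \gm''.
\]

It remains to choose~$m$.
The functions $d_{n + 1}$ and $d'$ differ at no more than
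$2 L + 2 L^2 + 2 (l + 1)$ points,
and $d_{n + 1} \leq 8 + \max d$.
Both bounds are independent of~$m$.
Also $|R_{n + 1}| \geq m |R|$.
By~(\ref{Eq_CostP}), the average of $c (d_{n + 1})$ on $R_{n + 1}$
is at most
\[
1 - 2^{1 - n} + 2^{-n - 1} + O (1 / m).
\]
For large $m$ this is less than $1 - 2^{-n}$.
Finally, $|P_{n + 1}| / |R_{n + 1}| \leq L / (m |R|)$ tends to~$0$.
So (\ref{Eq_Ind}) holds at stage $n + 1$ if $m$ is large enough.
\end{proof}

\section{Approximately inner automorphisms}\label{Sec_AppInn}

In this section, $A \subset D$ are unital spatial $L^p$~AF algebras
with unital spatial inclusions $A_k \subset D_k$.
We fix an isometric automorphism $\af$ of~$A$,
and assume that there are monomials $v^{(i)} \in \bigcup_k D_k$ such that
\begin{equation}\label{Eq_AppInn}
\lim_{i \to \infty} v^{(i)} a (v^{(i)})^{-1} = \af (a)
\qquad \text{for all $a \in A$.}
\end{equation}
For each $k \in \Z$, conjugation by $(v^{(i)})^k$
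then converges pointwise on $A$ to~$\af^k$.
The way we pass from one implementing element to the next
is modeled on the tower argument of~\cite{Vo}.

\begin{lem}\label{L_Comm}
Let $w \in \bigcup_k D_k$ be a monomial.
Suppose $\| w e - e w \| \leq \ep < 1$
for all standard matrix units $e$ of~$A_N$.
Then there is a path $z$ of invertible elements of $D$ commuting with~$A_N$,
with Lipschitz constant at most~$16$, such that
$z (0) = 1$, $\| z (1) - w \| \leq \ep$,
and $\| z (\theta)^{\pm 1} \| \leq 2$.
\end{lem}

\begin{proof}
Work in some $D_M$ containing $w$ and~$A_N$.
Let $e_{i j}^{(k)}$ be the matrix units of the $k$-th summand of~$A_N$.
The diagonal idempotents $e_{i i}^{(k)}$ and $w e_{i i}^{(k)} w^{-1}$
are at distance less than~$1$, so they are equal.
Thus $w e_{1 1}^{(k)}$ is a monomial in
$e_{1 1}^{(k)} D_M e_{1 1}^{(k)}$.
Let $z_k$ be the corresponding path from Lemma~\ref{L_Path}, and set
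$z = \sum_{k, i} e_{i 1}^{(k)} z_k e_{1 i}^{(k)}$.
This path commutes with~$A_N$.
The norm of an element commuting with all the $e_{i i}^{(k)}$
is the maximum of the norms of its blocks.
This gives the bounds on~$z$.
It also gives the last estimate, since
\[
(w - z (1)) e_{i i}^{(k)}
 = \big( w e_{i 1}^{(k)} - e_{i 1}^{(k)} w \big) e_{1 i}^{(k)}.
\qedhere
\]
\end{proof}

\begin{lem}\label{L_Change}
Fix $n$ in Proposition~\ref{P_Models} and a finite set $F \subset A$.
There is $i_0$ with the following property.
If $v = v^{(i)}$ and $v' = v^{(i')}$ with $i, i' \geq i_0$,
then there is a diagonal $g \in M_{Y_n} (D)$ such that
$g \colon d_n \tr d_n^+$, $\| g \| \leq 2$,
\[
\| g v' t_n - v t_n g \| \leq 17 \cdot 2^{-n},
\qquad \text{and} \qquad
\| g a - a g \| \leq 2^{-n} \text{ for $a \in F$.}
\]
\end{lem}

\begin{proof}
Set $l = 2^n$ and $\ep = 1 / (8 l)$.
Choose $N$ such that $\af^{-k} (a)$ is within $\ep$ of an element of $A_N$
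for all $a \in F$ and $0 \leq k \leq |Y_n|$.
By~(\ref{Eq_AppInn}), if $i_0$ is large
then the following hold for $0 \leq k \leq |Y_n|$:
\begin{itemize}
\item
$v^{-k} a v^k$ and $(v')^{-k} a (v')^k$ are within $\ep$ of $\af^{-k} (a)$
for $a \in F$;
\item
$v^{-k} (v')^k$ commutes to within $\ep$ with the matrix units of~$A_N$.
\end{itemize}

Consider one cycle of~$t_n$.
Number its points $0, 1, \ldots, L - 1$ in order,
so that the distinguished segment consists of the last $l + 1$ points.
Apply Lemma~\ref{L_Comm} to $w = v^{-L} (v')^L$, getting a path~$z$.
Let $z_k = 1$ before the segment,
and let $z_k$ take the values $z (0), z (1 / l), \ldots, z (1)$ along it.
Define the entry of $g$ at the point $k$ to be
\[
g_k = v^k z_k (v')^{-k}.
\]
Off the segment this is an invertible isometry,
and on the segment $\| g_k^{\pm 1} \| \leq 2$.
So $g \colon d_n \tr d_n^+$ by Lemma~\ref{L_Basic}.

The entries of $g v' t_n - v t_n g$ on this cycle are
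\[
g_{k + 1} v' - v g_k = v^{k + 1} (z_{k + 1} - z_k) (v')^{-k}
\]
for $k < L - 1$, and
\[
g_0 v' - v g_{L - 1} = v^L (w - z (1)) (v')^{1 - L}.
\]
They lie in different rows and columns, and have norm at most $17 / l$.
Finally, for $a \in F$ we have
\[
\| g_k a - a g_k \|
 = \big\| z_k (v')^{-k} a (v')^k - v^{-k} a v^k z_k \big\|
 \leq 8 \ep.
\]
Indeed, both conjugates of $a$ are within $2 \ep$
of one element of~$A_N$, which commutes with~$z_k$.
\end{proof}

We write $D \otimes M_{2^{\infty}}^p$
for the direct limit of the algebras $M_{Y_n} (D)$
under the maps $x \mapsto x \otimes 1$.
It is a spatial $L^p$~AF algebra,
being the direct limit of the algebras $M_{Y_n} (D_n)$.

\begin{thm}\label{T_AppInn}
Under the assumptions of this section, there is a unital homomorphism
$\Pi \colon F^p (\Z, A, \af) \to D \otimes M_{2^{\infty}}^p$ such that
\begin{equation}\label{Eq_Dist}
K^{-2} \| x \| \leq \| (\operatorname{id}_{M_k} \otimes \Pi) (x) \|
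 \leq K^2 \| x \|
\end{equation}
for all $k$ and all $x \in M_k (F^p (\Z, A, \af))$.
\end{thm}

\begin{proof}
Let $a_1, a_2, \ldots$ be dense in~$A$.
Choose a subsequence $(v_n)$ of $(v^{(i)})$
such that the index of $v_n$ is at least the number $i_0$
of Lemma~\ref{L_Change} for $n$ and $F = \{a_1, \ldots, a_n\}$.
Let $g_n$ be the element which that lemma gives for $v_n$ and $v_{n + 1}$.
Work in $D \otimes M_{2^{\infty}}^p$, and set
\[
\Gamma_1 = 1
\qquad \text{and} \qquad
\Gamma_{n + 1} = \Gamma_n g_n \gm_n.
\]
We have $g_n \colon d_n \tr d_n^+$
and $\gm_n \colon d_n^+ \tr d_{n + 1}$.
By induction, $\Gamma_n \colon 0 \tr d_n$.
Hence $\| \Gamma_n^{\pm 1} \| \leq K$ for all~$n$.

Define $\pi_n (a) = \Gamma_n a \Gamma_n^{-1}$ for $a \in A$,
and $U_n = \Gamma_n v_n t_n \Gamma_n^{-1}$.
Since $\gm_n$ is a scalar matrix, it commutes with~$D$.
Therefore
\[
\pi_{n + 1} (a) - \pi_n (a)
 = \Gamma_n (g_n a - a g_n) \gm_n \Gamma_{n + 1}^{-1}
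\]
and
\[
U_{n + 1} - U_n
 = \Gamma_n \big[ g_n v_{n + 1} (\gm_n t_{n + 1} - t_n \gm_n)
    + (g_n v_{n + 1} t_n - v_n t_n g_n) \gm_n \big] \Gamma_{n + 1}^{-1}.
\]
The second difference is $O (2^{-n})$,
and so is the first for $a \in \{a_1, \ldots, a_n\}$.
Also $\| \pi_n \|$ and $\| U_n^{\pm 1} \|$ are at most $K^2$.
So $\pi_n$ converges pointwise to a unital homomorphism~$\pi$,
and $U_n$ converges to an invertible element~$U$.
By~(\ref{Eq_AppInn}), we have $U \pi (a) U^{-1} = \pi (\af (a))$.

We thus get a homomorphism on the algebraic crossed product, given by
\[
\Pi \Big( \sum_j x_j u^j \Big)
 = \sum_j \pi (x_j) U^j
 = \lim_{n \to \infty}
   \Gamma_n \Big( \sum_j x_j v_n^j t_n^j \Big) \Gamma_n^{-1}.
\]
The cycles of $t_n$ have length greater than~$2^n$.
So Lemma~\ref{L_Norm} gives~(\ref{Eq_Dist}) on the algebraic crossed product.
Extend $\Pi$ by continuity.
\end{proof}

\section{AF embeddings of crossed products}\label{Sec_Emb}

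This section contains the main results.
We first show that the hypothesis~(\ref{Eq_AppInn})
can be read off from K-theory.

\begin{prp}\label{P_KEmb}
Let $A$, $D$, and $f$ be as in Lemma~\ref{L_Incl}.
Let $\af$ be an isometric automorphism of $A$ with $f \circ \af_* = f$.
Then there is a unital homomorphism
$\Pi \colon F^p (\Z, A, \af) \to D \otimes M_{2^{\infty}}^p$
satisfying~(\ref{Eq_Dist}).
\end{prp}

\begin{proof}
Use Lemma~\ref{L_Incl} to regard $A$ as a subalgebra of~$D$.
By Theorem~\ref{T_AppInn}, it suffices to approximate each $\af |_{A_k}$
by conjugation by a monomial in $\bigcup_N D_N$.

After conjugating by monomials, we may assume that
the inclusions $A_N \subset A_{N + 1}$ are block diagonal.
Let $S$ be the set of infinite paths in the Bratteli diagram.
Then $A$ acts unitally and isometrically on $l^p (S)$,
and each $A_N$ acts as a direct sum of copies
of the standard representations of its summands.
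Since $p \neq 2$, an invertible isometry of $l^p (S)$
permutes the standard basis vectors up to scalars of modulus one
\cite{La}.

Let $s \in A$ be an invertible isometry,
and suppose $a \in A_N$ satisfies $\| s - a \| < \ep < \frac14$.
Replace each entry of $a$ of modulus greater than $\frac12$ by its phase,
and replace the other entries by~$0$.
The result is a monomial $s' \in A_N$
with the same underlying permutation of $S$ as~$s$,
and $\| s - s' \| \leq 2 \ep$.

Next let $e \in A_k$ be a diagonal idempotent.
The elements $\af (1 - e + \lambda e)$, for $|\lambda| = 1$,
form a continuous family of invertible isometries containing~$1$.
They therefore have the same underlying permutation, namely the identity.
So $\af (e)$ is diagonal.
Rounding the entries of an approximant to $0$ or~$1$
shows that $\af (e) \in A_N$ for large~$N$.

Consider a summand of $A_k$, with matrix units $e_{i j}$.
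Choose permutation matrices $s_i \in A_k$
such that $s_1 = 1$ and $e_{i 1} = s_i e_{1 1}$.
Approximate $\af (s_i)$ by a monomial $s_i' \in A_N$ as above,
taking $s_1' = 1$, and set
\[
\psi (e_{i j}) = s_i' \af (e_{1 1}) (s_j')^{-1}.
\]
Because $s_i'$ and $\af (s_i)$ have the same underlying permutation,
$\psi (e_{i i}) = \af (e_{i i})$.
Doing this for all summands gives a unital spatial homomorphism
$\psi \colon A_k \to A_N$, as close as we like to $\af |_{A_k}$.

Since $f \circ \af_* = f$, the map $\psi$ and the inclusion
induce the same map $K_0 (A_k) \to K_0 (D_M)$ for large~$M$.
By Proposition \ref{P_PhV}(\ref{PhV_FD}),
$\psi$ is conjugation by a monomial in~$D_M$.
\end{proof}

\begin{thm}\label{T_Brown}
Let $p \in (1, \infty) \setminus \{2\}$.
Let $A$ be a unital spatial $L^p$~AF algebra,
and let $\af$ be an isometric automorphism of~$A$.
Then the following are equivalent:
\begin{enumerate}
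\item\label{E_CB}
There is a unital homomorphism from $F^p (\Z, A, \af)$
to a unital spatial $L^p$~AF algebra which satisfies~(\ref{Eq_Dist}).
\item\label{E_Ban}
$F^p (\Z, A, \af)$ is isomorphic, as a Banach algebra,
to a closed subalgebra of a spatial $L^p$~AF algebra.
\item\label{E_Ring}
$F^p (\Z, A, \af)$ is isomorphic to a subring
of a spatial $L^p$~AF algebra.
\item\label{E_Fin}
$F^p (\Z, A, \af)$ is stably finite.
\item\label{E_K}
$(\af_* - \operatorname{id}) (K_0 (A)) \cap K_0 (A)_+ = \{0\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Each of (\ref{E_CB}), (\ref{E_Ban}), and~(\ref{E_Ring})
implies the next condition.

Assume~(\ref{E_Fin}).
Suppose $[e] = \af_* (y) - y$, with $e$ an idempotent matrix over~$A$.
Write $y = [q] - k [1]$.
Then $e \oplus q \sim \af (q)$ over~$A$,
and $\af (q) = u q u^{-1} \sim q$ over the crossed product.
So $e = 0$.
This proves~(\ref{E_K}).

Assume~(\ref{E_K}).
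We use a total order on the coinvariants, as in \cite{Sp} and~\cite{Br}.
Set
\[
V = \big( K_0 (A) / (\af_* - \operatorname{id}) (K_0 (A)) \big) \otimes \Q,
\]
and let $f \colon K_0 (A) \to V$ be the canonical map.
By~(\ref{E_K}), the set $f (K_0 (A)_+ \setminus \{0\})$
is an additive semigroup not containing~$0$.
Enlarge it to a maximal such semigroup $P \subset V$.
If $x \neq 0$ and neither $x$ nor $-x$ is in~$P$,
then maximality gives $m, n \geq 1$ with $m x, -n x \in P$.
This forces $0 \in P$, a contradiction.
Thus $P$ makes $V$ a countable totally ordered group,
and hence a Riesz group.
The element $f ([1])$ is an order unit.

Proposition \ref{P_PhV}(\ref{PhV_Range}) provides
a spatial $L^p$~AF algebra $D$ with $K_0 (D) = V$
and with scale $[0, f ([1])]$.
Since the scale has a largest element,
the identities of the $D_k$ are eventually equal.
So $D$ is unital, and $[1_D] = f ([1])$.
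Now (\ref{E_CB}) follows from Proposition~\ref{P_KEmb}.
\end{proof}

Let $h$ be a homeomorphism of a compact metric space~$X$.
An \emph{$\ep$-chain} is a sequence $x_0, \ldots, x_n$, with $n \geq 1$,
such that $\operatorname{dist} (h (x_j), x_{j + 1}) < \ep$ for all $j < n$.
A point $x$ is \emph{chain recurrent}
if for every $\ep > 0$ there is an $\ep$-chain from $x$ to itself.

\begin{thm}\label{T_Pimsner}
Let $p \in (1, \infty) \setminus \{2\}$,
and let $h$ be a homeomorphism of a nonempty compact metric space~$X$.
For $F^p (\Z, X, h)$, each of the conditions
(\ref{E_CB})--(\ref{E_Fin}) of Theorem~\ref{T_Brown}
is equivalent to each of the following:
\begin{enumerate}
\item[(a)]
Every point of $X$ is chain recurrent.
\item[(b)]
$C^* (\Z, X, h)$ embeds in an AF C*-algebra.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (a) and~(b) is Pimsner's theorem~\cite{Pi}.
As before, each of (\ref{E_CB}), (\ref{E_Ban}), and~(\ref{E_Ring})
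implies the next condition.

To show that (\ref{E_Fin}) implies~(a), we follow~\cite{Pi}.
Suppose there is no $\ep$-chain from $x$ to itself.
Let $W$ be the set of endpoints of $\ep$-chains starting at~$x$.
Then $W$ is open, $h (\overline{W}) \subset W$,
$h (x) \in W$, and $x \notin W$.
Choose a continuous function $g \colon X \to [0, 1]$
which vanishes off $W$ and equals $1$ on
$h (\overline{W}) \cup \{ h (x) \}$.
Set
\[
s = u g^{1/2} + (1 - g)^{1/2}
\qquad \text{and} \qquad
s' = g^{1/2} u^{-1} + (1 - g)^{1/2}.
\]
Since $g (1 - g \circ h) = 0$, we have $s' s = 1$.
The coefficient of $u^0$ in $s s'$ is $g \circ h^{-1} + 1 - g$,
which vanishes at $h (x)$.
So $s s' \neq 1$, and (\ref{E_Fin}) fails.

Now assume~(a).
Take closed $\frac1n$-chains through the points of a finite
$\frac1n$-dense subset of~$X$.
Their disjoint union gives a finite set $Z_n$,
a permutation $\tau_n$ of $Z_n$,
and a map $\varphi_n \colon Z_n \to X$ with $\frac1n$-dense range,
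such that
$\operatorname{dist} (h (\varphi_n (z)), \varphi_n (\tau_n z)) < \frac1n$.
Consider the commutative C*-algebra
\[
\mathcal{C} = \prod_n C (Z_n) \Big/ \bigoplus_n C (Z_n),
\]
with the automorphism $\af ((f_n)_n) = (f_n \circ \tau_n^{-1})_n$.
The map $f \mapsto (f \circ \varphi_n)_n$
is an equivariant unital embedding of $C (X)$ in~$\mathcal{C}$.

The projections span a dense subspace of~$\mathcal{C}$.
So some countable $\af$-invariant set of projections generates
a unital C*-algebra $A$ containing $C (X)$.
This algebra is a direct limit of algebras $\C^k$ with the maximum norm,
so it is a spatial $L^p$~AF algebra.
The group $K_0 (A)$ consists of the integer combinations of its projections.
Represent $y \in K_0 (A)$ by integer valued functions $y_n$ on~$Z_n$.
If $\af (y) - y \geq 0$,
then $y_n \circ \tau_n^{-1} - y_n \geq 0$ for large~$n$.
This function has sum zero, so it vanishes.
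Thus $A$ satisfies Theorem \ref{T_Brown}(\ref{E_K}).

The inclusion $C (X) \subset A$ is completely isometric
by Proposition \ref{P_PhV}(\ref{PhV_Mat}).
Hence so is $F^p (\Z, X, h) \subset F^p (\Z, A, \af)$,
and (\ref{E_CB}) follows from Theorem~\ref{T_Brown}.
\end{proof}

\begin{cor}\label{C_Rot}
Let $p \in (1, \infty) \setminus \{2\}$.
\begin{enumerate}
\item
For irrational~$\theta$, the algebra $A_{\theta}^p$
is isomorphic to a closed unital subalgebra of the unital
spatial $L^p$~AF algebra with
$K_0 = \Z [\frac12] + \theta \Z [\frac12] \subset \mathbb{R}$
and order unit~$1$.
\item
The crossed product of a spatial $L^p$~UHF algebra by an isometric automorphism
is isomorphic to a closed unital subalgebra of a spatial $L^p$~UHF algebra.
\end{enumerate}
\end{cor}

\begin{proof}
The algebra $A_{\theta}^p$ is the crossed product by
the rotation of the circle through $2 \pi \theta$.
This rotation is a factor of the Sturmian minimal homeomorphism
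of a Cantor set~$\widetilde{X}$.
The invariant probability measure on $\widetilde{X}$ has full support,
and takes values in $\Z + \theta \Z$ on clopen sets.
Apply Proposition~\ref{P_KEmb} with $A = C (\widetilde{X})$,
$K_0 (D) = \Z + \theta \Z$, and $f$ given by integration.
For the second part, take $D = A$ and note that
$\af_* = \operatorname{id}$.
\end{proof}

\section{The similarity problem}\label{Sec_Sim}

In this section we determine when all bounded representations
of an amenable groupoid algebra are completely bounded.
The main point is that a representation which extends to large matrix algebras
must act on the diagonal as if it came from disjoint supports.

Let $\G$ be a second countable locally compact Hausdorff \'etale groupoid
with compact unit space~$X$, range map~$\rr$, and source map~$\so$.
Set $\G^x = \rr^{-1} (x)$ and $\G_x = \so^{-1} (x)$.
For $f \in C_{\mathrm{c}} (\G)$, let $\lambda_x (f)$ be the operator
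on $l^p (\G_x)$ with matrix $(f (\gm \zeta^{-1}))_{\gm, \zeta}$.
Then $F^p_{\lambda} (\G)$ is the completion of $C_{\mathrm{c}} (\G)$
in the norm $\sup_x \| \lambda_x (f) \|$,
with the corresponding matrix norms; see~\cite{GL}.
Recall from~\cite{AR} that $\G$ is \emph{amenable} if there are
nonnegative functions $g_k \in C_{\mathrm{c}} (\G)$,
with sum $1$ on each $\G^x$, such that
\begin{equation}\label{Eq_Amen}
\sum_{\zeta \in \G^{\rr (\gm)}} | g_k (\zeta) - g_k (\gm^{-1} \zeta) | \to 0
\end{equation}
uniformly for $\gm$ in compact sets.

Let $\B$ be the convolution algebra of bounded Borel functions on $\G$
supported in a finite union of Borel bisections.
Call a Borel set \emph{$(k, l)$-thin} if it has at most $k$ points
in each $\G_x$ and at most $l$ points in each~$\G^x$.

\begin{lem}\label{L_Borel}
Let $\pi$ be a unital representation of $F^p_{\lambda} (\G)$
on an $L^p$~space~$E$, with $\| \pi \| \leq C$.
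Then $\pi |_{C_{\mathrm{c}} (\G)}$ extends to a homomorphism on $\B$
such that
\begin{equation}\label{Eq_Thin}
\| \pi (f) \| \leq C k^{1/p} l^{1/p'} \| f \|_{\infty}
\end{equation}
whenever $f$ is supported in a $(k, l)$-thin set.
\end{lem}

\begin{proof}
For $f \in C_{\mathrm{c}} (\G)$, (\ref{Eq_Thin}) is the Schur test.
So for unit vectors $\xi \in E$ and $\eta \in E^*$,
the functional $f \mapsto \langle \pi (f) \xi, \eta \rangle$
is a Radon measure $\mu_{\xi, \eta}$,
whose total variation on an open $(k, l)$-thin set
is at most $C k^{1/p} l^{1/p'}$.

The set of $(k + 1)$-tuples of distinct elements with the same source
is closed in $\G^{k + 1}$, since $\G$ is \'etale.
The same holds for the range.
So a compact $(k, l)$-thin set has an open $(k, l)$-thin neighborhood.
By regularity, the bound holds on all $(k, l)$-thin sets.

Since $E$ is reflexive, the formula
$\langle \pi (f) \xi, \eta \rangle = \int f \, d \mu_{\xi, \eta}$
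defines $\pi (f) \in L (E)$ for $f \in \B$.
Multiplicativity extends from $C_{\mathrm{c}} (\G)$ to~$\B$,
one variable at a time, by dominated convergence and the monotone class theorem.
\end{proof}

For a Borel set $Y \subset X$, write $e_Y = \pi (\chi_Y)$.
For a finite Borel partition $\cP$ of~$X$, define
$V_{\cP} \colon E \to l^p (\cP, E)$ and
$W_{\cP} \colon l^p (\cP, E) \to E$ by
\[
V_{\cP} \xi = (e_Y \xi)_{Y \in \cP}
\qquad \text{and} \qquad
W_{\cP} \big( (\xi_Y)_{Y \in \cP} \big) = \sum_{Y \in \cP} e_Y \xi_Y.
\]

\begin{lem}\label{L_pEst}
Suppose that $\G$ has finitely many orbits of each finite size.
Then, for $\pi$ as in Lemma~\ref{L_Borel},
the norms of $V_{\cP}$ and $W_{\cP}$ are bounded independently of~$\cP$.
\end{lem}

\begin{proof}
Set $\check{f} (\gm) = f (\gm^{-1})$.
Then $f \mapsto \pi (\check{f})^*$ is a bounded representation
of $F^{p'}_{\lambda} (\G)$,
and taking adjoints interchanges $V_{\cP}$ and $W_{\cP}$.
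So we may assume $p > 2$.
For $\xi_i \in E$ and independent random signs~$\ep_i$, we then have
\begin{equation}\label{Eq_Sq}
\sum_i \| \xi_i \|^p
 \leq \Big\| \Big( \sum_i | \xi_i |^2 \Big)^{1/2} \Big\|^p
 \leq \E \Big\| \sum_i \ep_i \xi_i \Big\|^p.
\end{equation}
Taking $\xi_Y = e_Y \xi$ gives $\| V_{\cP} \| \leq C$.

For the other bound we use Rosenthal's inequality~\cite{Ro}.
It gives a constant $R$, depending only on~$p$, such that
\[
\E \Big| \sum_i Z_i \Big|^p
 \leq R^p \Big[ \sum_i \E | Z_i |^p
      + \Big( \sum_i \E | Z_i |^2 \Big)^{p/2} \Big]
\]
for independent complex random variables $Z_i$ of mean zero.
Fix $N$ such that $(C^2 R)^p N^{1 - p/2} \leq \frac12$.
Call $Y \subset X$ \emph{small} if it is the source of
Borel bisections $S_1, \ldots, S_N$ with disjoint ranges.

Suppose $Y$ is small and is partitioned into finitely many Borel sets~$Y_i$.
Let $\xi \in e_Y E$, and set
$\xi_i = e_{Y_i} \xi$ and $\xi_{i j} = \pi (\chi_{S_j}) \xi_i$.
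Choose signs $\ep_i$ and indices $j (i) \in \{1, \ldots, N\}$
independently and uniformly.
The set $\bigcup_i S_{j (i)} Y_i$ is a bisection.
Applying (\ref{Eq_Thin}) to a function supported on its inverse gives
$\| \xi \| \leq C \| \sum_i \ep_i \xi_{i, j (i)} \|$.
Apply Rosenthal's inequality at each point of the measure space of~$E$,
and integrate.
Since $\| \xi_{i j} \| \leq C \| \xi_i \|$, we get
\[
\| \xi \|^p
 \leq (C R)^p \Big[ C^p \sum_i \| \xi_i \|^p
   + N^{-p/2} \Big\| \Big( \sum_{i, j} | \xi_{i j} |^2 \Big)^{1/2} \Big\|^p \Big].
\]
The set $\bigcup_j S_j$ is $(N, 1)$-thin.
So any signed sum of the $\xi_{i j}$
has norm at most $C N^{1/p} \| \xi \|$.
By~(\ref{Eq_Sq}) and the choice of~$N$,
the last term contributes at most $\frac12 \| \xi \|^p$.
Therefore
\begin{equation}\label{Eq_Upper}
\| \xi \|^p \leq 2 (C^2 R)^p \sum_i \| \xi_i \|^p.
\end{equation}

We claim that $X$ can be partitioned into finitely many small sets
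and finitely many points.
Choose a sequence of $N$-tuples of open bisections,
each tuple having a common source, disjoint ranges,
and first member contained in~$X$.
By second countability, we can arrange that every $N$-tuple of elements of $\G$
with a common source, distinct ranges, and first member a unit,
lies in one of them.
Go through the tuples in order.
At each step, keep the part over those source points whose $N$ images
have not been covered at an earlier step.

The result is a family of Borel bisections $S_1, \ldots, S_N$
with a common source $Y_0$ and disjoint ranges,
such that each orbit has fewer than $N$ uncovered points.
Each $\rr (S_j)$ is small.
Every orbit with at least $N$ points meets~$Y_0$.
Using a Borel linear order on~$X$,
split the uncovered points of these orbits into $N - 1$ Borel sets,
each meeting each orbit at most once.
Each of these sets is the source of a Borel bisection with range in~$Y_0$,
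and so is small.
The orbits with fewer than $N$ points form a finite set.
This proves the claim.

The estimate~(\ref{Eq_Upper}) is trivial when $Y$ is a point.
Adding the estimates for the finitely many pieces of $X$
bounds $W_{\cP}$ independently of~$\cP$.
\end{proof}

We say that a representation $\pi$ on $E$
is \emph{similar to a direct summand} of a representation $\sigma$ on $F$
if there are bounded intertwiners $V \colon E \to F$ and $W \colon F \to E$
with $W V = 1$.
The next proof is a version of the usual transference argument
for amenable groups.

\begin{prp}\label{P_Dil}
Let $\G$ be amenable, let $E$ be an $L^p$~space,
and let $\pi \colon \B \to L (E)$ be a unital homomorphism.
Suppose that (\ref{Eq_Thin}) holds
and that $\| V_{\cP} \|, \| W_{\cP} \| \leq C$ for all~$\cP$.
Then $\pi |_{C_{\mathrm{c}} (\G)}$ is similar to a direct summand
of a completely contractive representation of $F^p_{\lambda} (\G)$
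on an $L^p$~space,
with $\| V \|$ and $\| W \|$ bounded in terms of $C$ only.
\end{prp}

\begin{proof}
We first treat the bounded Borel functions on~$X$.
Choose $x_Y \in Y$ for each $Y \in \cP$,
and let $f$ act on $l^p (\cP, E)$ by the scalars $f (x_Y)$.
The maps $V_{\cP}$ and $W_{\cP}$ intertwine this action with $\pi (f)$,
up to an error bounded by $C^2$ times the largest oscillation of $f$
on a member of~$\cP$.
Take the ultraproduct along an ultrafilter on the partitions
which contains all the tails for refinement.
It is an $L^p$~space $F_0$, by Theorem~3.3 of~\cite{He}.
We get a representation $\rho$ of the bounded Borel functions on~$X$,
and intertwiners $V_0 \colon E \to F_0$ and $W_0 \colon F_0 \to E$
of norm at most~$C$, with $W_0 V_0 = 1$.
By construction, every finite matrix of functions satisfies
\begin{equation}\label{Eq_Rho}
\| (\rho (f_{m n})) \| \leq \sup_{x \in X} \| (f_{m n} (x)) \|.
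\end{equation}

Partition $\G$ into relatively compact Borel bisections $S_1, S_2, \ldots$,
such that each compact set meets only finitely many of them.
For $f \in C_{\mathrm{c}} (\G)$, let $f_{m n}$ be the restriction to $X$
of $\chi_{S_m^{-1}} * f * \chi_{S_n}$.
Apart from zero rows and columns,
$(f_{m n} (x))$ is the matrix of $\lambda_x (f)$.
So $\sigma (f) = (\rho (f_{m n}))$ defines a completely contractive
representation on $F = l^p (\Z_{>0}, F_0)$.

For a bounded Borel function $h$ on $\G$ with compact support,
set $h_n = \chi_{S_n} h$, and define
\[
V_h \xi = \big( V_0 \pi (\check{h}_n) \xi \big)_n
\qquad \text{and} \qquad
W_h \big( (\zeta_n)_n \big) = \sum_n \pi (h_n) W_0 \zeta_n.
\]
We can write $h_n = k_n * \chi_{S_n}$
and $\check{h}_n = \chi_{S_n^{-1}} * k_n$,
where $k_n$ is supported on $\rr (S_n) \subset X$
and $k_n (\rr (\gm)) = h (\gm)$ for $\gm \in S_n$.
Use $\pi (k_n) = W_0 \rho (k_n) V_0$,
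and apply (\ref{Eq_Rho}) to the column and the row $(k_n)_n$.
This gives
\begin{equation}\label{Eq_VW}
\| V_h \| \leq C^4 \sup_x \| h |_{\G^x} \|_p
\qquad \text{and} \qquad
\| W_h \| \leq C^4 \sup_x \| h |_{\G^x} \|_{p'}.
\end{equation}

Let $f \in C_{\mathrm{c}} (\G)$ have support $T$ contained in a bisection.
For $\gm \in T$, set
\[
h' (\zeta) = h (\zeta) - h (\gm^{-1} \zeta)
\text{ for } \zeta \in \G^{\rr (\gm)},
\qquad
h'' (\zeta) = h (\zeta) - h (\gm \zeta)
\text{ for } \zeta \in \G^{\so (\gm)},
\]
and let $h'$ and $h''$ vanish elsewhere.
Multiplying out the convolutions gives
\[
V_h \pi (f) - \sigma (f) V_h = V_{h'} \pi (f)
\qquad \text{and} \qquad
\pi (f) W_h - W_h \sigma (f) = \pi (f) W_{h''}.
\]

Now take $h = g_k^{1/p}$ for $V$ and $h = g_k^{1/p'}$ for~$W$.
By~(\ref{Eq_VW}), the resulting operators have norm at most~$C^4$.
Their product $W V$ is $\pi$ applied to the function
$x \mapsto \sum_{\gm \in \G^x} g_k (\gm)$, so it is~$1$.
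The two intertwining errors tend to $0$ as $k \to \infty$,
by (\ref{Eq_Amen}), (\ref{Eq_VW}),
and the inequality $| a^{1/q} - b^{1/q} |^q \leq | a - b |$.
The functions $f$ as above span $C_{\mathrm{c}} (\G)$.
Passing to an ultrapower of $\sigma$ therefore gives exact intertwiners.
Here the map back to $E$ is the weak limit along the ultrafilter,
which exists because $E$ is reflexive.
In the same way, $W_0$ above is defined using weak limits.
\end{proof}

\begin{thm}\label{T_Sim}
Let $p \in (1, \infty) \setminus \{2\}$.
Let $\G$ be an amenable second countable locally compact Hausdorff
\'etale groupoid with compact unit space.
Then the following are equivalent:
\begin{enumerate}
\item\label{S_Orb}
$\G$ has only finitely many orbits of each finite size.
\item\label{S_Sum}
Every bounded unital representation of $F^p_{\lambda} (\G)$
on an $L^p$~space is similar to a direct summand
of a completely contractive representation on an $L^p$~space.
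\item\label{S_CB}
Every bounded unital representation of $F^p_{\lambda} (\G)$
on an $L^p$~space is completely bounded.
\end{enumerate}
\end{thm}

\begin{proof}
That (\ref{S_Orb}) implies~(\ref{S_Sum}) follows from
Lemma~\ref{L_Borel}, Lemma~\ref{L_pEst}, and Proposition~\ref{P_Dil}.
That (\ref{S_Sum}) implies~(\ref{S_CB}) follows from $\pi = W \sigma (\cdot) V$.

Suppose that there are distinct orbits $O_1, O_2, \ldots$,
all of the same finite size~$N$.
Let $\kappa_k$ be the representation on $l^p (O_k) \cong \C^N$ given by
\[
(\kappa_k (f) \xi) (x) = \sum_{\gm \in \G^x} f (\gm) \xi (\so (\gm)).
\]
It satisfies the hypotheses of Proposition~\ref{P_Dil} with $C = 1$.
So the $\kappa_k$ are uniformly bounded on $F^p_{\lambda} (\G)$.

By Khintchine's inequality, $L^p ([0, 1]) = H \oplus H'$,
where $H$ is the closed span of the Rademacher functions $\ep_k$,
and these are equivalent to the standard basis of~$l^2$.
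Define a bounded unital representation $\pi$ on $l^p_N (L^p ([0, 1]))$
by letting it act as $\kappa_k$ on $\C^N \otimes \ep_k$,
and as $\kappa_1 \otimes 1$ on $\C^N \otimes H'$.

Choose $x_k \in O_k$, and set $\xi_k = \delta_{x_k} \otimes \ep_k$.
Given~$m$, choose $f_1, \ldots, f_m \in C (X)$ of norm~$1$,
with disjoint supports and with $f_k (x_k) = 1$.
The row and the column with entries $f_k$ both have norm~$1$.
Moreover, $\pi (f_k) \xi_k = \xi_k$, and $\pi (f_k) \xi_j = 0$ for $j \neq k$.
If $\pi$ were completely bounded,
$\| \xi_1 + \cdots + \xi_m \|$ would be comparable to $m^{1/p}$.
But it is comparable to $m^{1/2}$.
So (\ref{S_CB}) fails.
\end{proof}

\begin{cor}\label{C_Sim}
Let $p \in (1, \infty) \setminus \{2\}$.
Conclusions (\ref{S_Sum}) and~(\ref{S_CB}) of Theorem~\ref{T_Sim}
hold for simple unital spatial $L^p$~AF algebras,
for $\mathcal{O}_n^p$ with $2 \leq n < \infty$,
and for $F^p (\Z, X, h)$ with $h$ minimal.
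\end{cor}

\begin{proof}
Each of these is the algebra of a minimal amenable groupoid;
see~\cite{GL} for the first two classes.
A minimal groupoid has at most one finite orbit.
\end{proof}

\end{document}
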